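# Optimal static beams for long distance optical conveyor-belt transport of ultracold atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how deep an optical conveyor belt can be made with static beams of fixed power. Let $U_*$ be the lattice depth for an intensity $2\pi P/(\lambda d)$ in each beam, where $P$ is the beam power, $\lambda$ the wavelength and $d$ the transport distance. Gaussian beams cannot sustain more than $U_*/\pi$. For arbitrary beams and a straight path we show that the optimum is exactly $U_*N/(N+1)$, where the integer $N$ measures the angular aperture, and we construct beams that attain it. For the 37.2 cm, 18 W conveyor belt of Matthies *et al.*, the $N=2$ beams raise the minimum axial depth for Cs from 93 to 199 μK. They raise the minimum vertical depth without levitation from 66 to at least 147 μK. We then show that curved paths can exceed the straight-line limit $U_*$. An explicit helix reaches $1.26\,U_*$, and the optimum over all paths grows as $\ln N$. All results are analytic and have not been tested experimentally.

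## I. INTRODUCTION

Quantum gas microscopes and continuously reloaded atom arrays collect atoms in one vacuum chamber and use them in another [1–3]. The transfer must be fast and must lose few atoms. This is hardest for mixtures, where one laser has to hold the less polarizable species as well.

Magnetic transport provides deep traps, but it is slow and restricts optical access [4]. A translated optical focus avoids the coils, but confines only weakly along the direction of motion [5]. In an optical conveyor belt, two counter-propagating beams with a frequency difference $\Delta f$ form a lattice that moves at $\lambda\Delta f/2$ [6]. The axial confinement is then strong, and the difficulty is that diffraction weakens the lattice over long distances.

One remedy is to move the focus together with the atoms [7]. With static optics, experiments have used a Bessel beam with a Gaussian beam [8,9] and, recently, two Bessel beams [10]. Matthies *et al.* [1] showed that two Gaussian beams suffice if their waists and foci are chosen to maximize the minimum depth along the path. They moved Cs and Rb over 37.2 cm in under 25 ms. Their transported atom number was still rising at the highest available power.

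Extended foci have also been studied for other purposes. Axial profiles can be synthesized from Bessel beams [11]. The axilens and axiparabola produce a uniform intensity $kP/d$, with $k=2\pi/\lambda$, in the geometrical-optics approximation [12,13]. A Parseval identity shows that no beam can do better on a straight line. These results do not identify the best beam at the small apertures used for atom transport, and they say nothing about other paths.

Here we pose the optimization of Ref. [1] over all beam shapes, and then over all paths. Two mathematical ideas are borrowed. For straight paths we use Selberg's band-limited majorant of an interval [14]. For curved paths we adapt the mechanism behind the failure of the two-dimensional endpoint Strichartz estimate [15,16].

In Sec. II we bound the existing schemes, solve the straight-path problem and include gravity. Section III treats curved paths. Section IV gives the consequences for transport speed and laser power. The proof of the logarithmic law is in the Appendix.

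## II. TRANSPORT CALCULATIONS

We work in the paraxial approximation, with transport from $x=0$ to $x=d$ and transverse position $\boldsymbol\rho=(r\cos\phi,r\sin\phi)$. A forward beam has the envelope

$$
\mathcal E(\boldsymbol\rho,x)=\frac1{2\pi}\int a(\mathbf q)\,e^{i\mathbf q\cdot\boldsymbol\rho-i\kappa x}\,d^2q,\qquad \kappa=\frac{q^2}{2k}. \tag{1}
$$

Its intensity is $I=|\mathcal E|^2$ and its power is $P=\int|a|^2d^2q$. The envelope of a backward beam is the complex conjugate of such an expression.

For an atom of polarizability $\alpha$, the axial lattice depth is $U_{\rm ax}=(2\alpha/\epsilon_0c)\sqrt{I_1I_2}$ [1]. Our figure of merit is

$$
\eta=\frac{\min_{\rm path}U_{\rm ax}}{U_*},\qquad U_*=\frac{2\alpha}{\epsilon_0c}\,\frac{k\sqrt{P_1P_2}}{d}. \tag{2}
$$

All numerical values use the parameters of Ref. [1]. These are $d=37.2$ cm, $\lambda=1064$ nm, 18 W per beam at the atoms, and $\alpha=1162$ (Cs) or $687$ (Rb) in atomic units. They give $U_*=298.8$ μK for Cs and $176.6$ μK for Rb.

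### A. Gaussian and Bessel beams

The minimum depth cannot exceed the geometric mean of the depths at the two ends. Hence

$$
\eta\le\sqrt{\eta_1\eta_2},\qquad \eta_i=\frac{d\sqrt{I_i(0)I_i(d)}}{kP_i}. \tag{3}
$$

Consider a Gaussian beam with Rayleigh range $x_R$ and focus $x_f$. The Cauchy–Schwarz inequality gives

$$
(x_R^2+x_f^2)\,[(d-x_f)^2+x_R^2]\ge x_R^2d^2 .
$$

The beam radii therefore obey $w(0)w(d)\ge\lambda d/\pi$ in each transverse direction, and $\eta_i\le1/\pi$. Two Gaussian beams are limited to 95 μK for Cs. The 93 μK of Ref. [1] is already 98% of this value.

For a Gaussian-illuminated axicon, the standard on-axis profile [10] is $I=(2kP/x_B)\,s\,e^{-s^2}$. Here $s$ is the distance from the axicon in units of a length $x_B$ set by the optics. Write $D=d/x_B$, and let $p$ be the product of the two end values of $s$. Then

$$
\eta_i=2De^{-D^2/2}\sqrt p\,e^{-p}\le\sqrt2/e .
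$$

With this profile, a Bessel–Gaussian pair has $\eta<0.41$ and a Bessel–Bessel pair has $\eta<0.521$, however the optics are adjusted.

### B. Optimizing the beam profile

We now allow any two beams whose angles $q/k$ lie between $\theta_1\ge0$ and $\theta_2$. No symmetry is assumed. The values of $\kappa$ fill an interval of length $\Delta=2\pi N/d$, where

$$
N=\frac{d(\theta_2^2-\theta_1^2)}{2\lambda}. \tag{4}
$$

*For every positive integer $N$, the largest possible $\eta$ on a straight path is*

$$
\eta=\frac{N}{N+1}. \tag{5}
$$

We first prove that Eq. (5) is an upper bound. Let $\bar a(\kappa)$ be the azimuthal average of $a$. Since $d^2q=k\,d\kappa\,d\phi_q$, we have

$$
\mathcal E(0,x)=k\int\bar a\,e^{-i\kappa x}d\kappa,\qquad P\ge2\pi k\int|\bar a|^2d\kappa .
$$

Take the $N+1$ points $x_j=jd/N$, with $j=0,\dots,N$. The functions $e^{i\kappa x_j}/\sqrt\Delta$ are orthonormal on the allowed interval. Bessel's inequality then gives

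$$
\sum_{j=0}^N I(0,x_j)\le k^2\Delta\int|\bar a|^2d\kappa\le\frac{NkP}{d}. \tag{6}
$$

For a beam of nonuniform polarization, the same bound follows by adding the two components. Applying Eq. (6) to both beams, the Cauchy–Schwarz inequality gives

$$
(N+1)\min_x\sqrt{I_1I_2}\le\sum_j\sqrt{I_1(x_j)I_2(x_j)}\le \frac{Nk\sqrt{P_1P_2}}{d},
$$

as required.

To attain the bound we superpose $N+1$ equally bright foci, one at each $x_j$. Let $u\in[0,1]$ label the aperture through $\kappa=k\theta_1^2/2+u\Delta$, and set

$$
\mathcal E=\sqrt{I_N}\int_0^1A(u)J_0(qr)e^{-i\kappa x}du,\qquad A(u)=\sum_{j=0}^Nc_je^{2\pi ij(u-1/2)}, \tag{7}
$$

with $|c_j|=1$. Then $\int_0^1|A|^2du=N+1$, and the power is $2\pi I_N(N+1)/(k\Delta)$. This fixes

$$
I_N=\frac{kP}{d}\,\frac{N}{N+1}.
$$

The intensity on axis is $I_N|S(\xi)|^2$, where

$$
\xi=\frac{Nx}{d},\qquad S(\xi)=\sum_{j=0}^Nc_j\,{\rm sinc}(\xi-j),\qquad {\rm sinc}\,\xi=\frac{\sin\pi\xi}{\pi\xi}.
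$$

It remains to choose the phases so that $|S|\ge1$ between the foci. We obtain them by factorizing Selberg's function [14],

$$
F(\xi)=\frac{\sin^2\pi\xi}{\pi^2}B(\xi),\qquad B(\xi)=\sum_{j=0}^N\frac1{(\xi-j)^2}+\frac1\xi+\frac1{N-\xi}. \tag{8}
$$

For $0<\xi<N$, compare $B$ with $\pi^2/\sin^2\pi\xi=\sum_{j\in\mathbb Z}(\xi-j)^{-2}$. The terms with $j<0$ sum to less than $1/\xi$, and those with $j>N$ to less than $1/(N-\xi)$. Hence $F\ge1$ on $[0,N]$.

For $\xi>N$, the sum in Eq. (8) exceeds $\int_{\xi-N}^{\xi}t^{-2}dt=1/(\xi-N)-1/\xi$, so $B>0$. The same holds for $\xi<0$ by symmetry.

It follows that $B\prod_j(\xi-j)^2$ is a nonnegative polynomial of degree $2N$. It therefore equals $|p(\xi)|^2$ for a polynomial $p$ of degree $N$, formed by taking one root from each conjugate pair. Expanding $p/\prod_j(\xi-j)$ in partial fractions gives

$$
\frac{\sin\pi\xi}{\pi}\,\frac{p(\xi)}{\prod_j(\xi-j)}=\sum_{j=0}^Nc_j\,{\rm sinc}(\xi-j),
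$$

with $|c_j|^2=F(j)=1$. For these phases $|S|^2=F\ge1$ along the whole path. Taking the second beam proportional to $\mathcal E^*$ completes the proof of Eq. (5).

For small $N$, optimal phases can be written down directly:

$$
(c_j)=(1,1),\qquad(1,1,1),\qquad\Big(\tfrac{2+i\sqrt5}{3},\,1,\,1,\,\tfrac{2+i\sqrt5}{3}\Big). \tag{9}
$$

Expanding $|S|^2$ reproduces Eq. (8) with the last two terms of $B$ multiplied by $2$, $1$ and $4/3$, respectively. Thus $|S|\ge1$ on the path in each case.

The $N=2$ beam is particularly simple. Its aperture amplitude is $1-2\cos2\pi u$, focused at the midpoint of the path. The second beam is its mirror image, so the same optics serve at both ends. It gives $\eta=2/3$, above all the bounds of Sec. II A.

For noninteger $N$, the optimum lies between its values at the neighboring integers, because enlarging the aperture cannot reduce it. In particular, no finite aperture reaches the axiparabola value $\eta=1$.

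### C. Effect of gravity

In Ref. [1] the vertical depth is the limiting one when there is no levitation, so we bound it as well. For equal powers and $\mathcal E_2=\mathcal E_1^*$, the potential is

$$
V=-\frac{2\alpha}{\epsilon_0c}|\mathcal E|^2\cos^2(kx+\arg\mathcal E-\varphi)+mgz ,
$$

where $\varphi$ is the controlled lattice phase. An atom escaping radially from an antinode on the axis must cross any cylinder $r=r_b$. On that cylinder, Eq. (7) and the Cauchy–Schwarz inequality give

$$
|\mathcal E|^2\le I_N(N+1)\delta^2,\qquad \delta^2=\int_0^1J_0^2(qr_b)\,du=\frac{\big[s^2\big(J_0^2(s)+J_1^2(s)\big)\big]_{s_1}^{s_2}}{s_2^2-s_1^2}, \tag{10}
$$

where $s_i=k\theta_ir_b$. At every point of the path, the barrier in every radial direction therefore satisfies

$$
U_{\rm rad}\ge U_*\frac N{N+1}\big[1-(N+1)\delta^2\big]-mgr_b. \tag{11}
$$

Tabulated Bessel functions give $\delta^2<0.0504$ for $(s_1,s_2)=(1.6,3.2)$ and $\delta^2<0.0080$ for $(2.1,2.7)$. The gravitational force $mg$ is 0.1568 μK/μm for Cs and 0.1025 μK/μm for Rb.

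For $N=1$ we also consider a full disc, $\theta_1=0$, with $s_2=\sqrt{12}$. Here $|A|=2\sin\pi u\le8u(1-u)$ and $\int_0^1|A|\,du=4/\pi$. The Cauchy–Schwarz inequality with weight $|A|$ gives

$$
\frac{|\mathcal E|^2}{I_1}\le\frac{32}\pi\int_0^1u(1-u)J_0^2(\sqrt{12u})\,du=\frac{32}\pi\sum_{n\ge0}\frac{(-3)^n(2n)!}{(n!)^4(n+2)(n+3)}<0.157 .
$$

The last step uses the partial sum through $n=8$, which is $0.01534$ and bounds the alternating series from above. This value replaces $(N+1)\delta^2$ in Eq. (11).

**TABLE I.** Minimum depths along the path in μK. The first two rows are from Ref. [1]. The other rows use no levitation, and their vertical depths are lower bounds. The $N=9$ row uses $(s_1,s_2)=(2.1,2.7)$, and the other annular rows use $(1.6,3.2)$.

| Beams | $\theta_1,\theta_2$ (mrad) | $r_b$ (μm) | Cs axial | Cs vertical | Rb axial | Rb vertical |
|---|---|---|---|---|---|---|
| Gaussian | – | – | 93 | 66 | 55 | 36 |
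| Gaussian, levitated | – | – | 93 | 95 | 55 | 54 |
| $N=1$, disc | 0, 2.39 | 245 | 149 | 87 | 88 | 49 |
| $N=1$ | 1.38, 2.76 | 196 | 149 | 103 | 88 | 59 |
| $N=2$ | 1.95, 3.91 | 139 | 199 | 147 | 117 | 85 |
| $N=3$ | 2.39, 4.78 | 113 | 224 | 161 | 132 | 94 |
| $N=9$ | 8.88, 11.42 | 40 | 268 | 241 | 158 | 142 |

Table I collects the results. Every annular design exceeds even the levitated Gaussian design in both directions and for both species. The $N=2$ beams more than double all four unlevitated depths.

### D. Trap frequencies

For $N=1$ and $N=2$, the function $A$ is a defocus phase times a real function that is even about $u=1/2$. We expand $J_0$ in Eq. (7) to order $r^2$. The part of $q^2$ that is odd in $u-1/2$ is then in quadrature with the on-axis field and does not affect the intensity. This leaves

$$
I(r,x)=I(0,x)\Big[1-\frac{2r^2}{w^2}+O(r^4)\Big],\qquad w=\frac{2\sqrt2}{k\sqrt{\theta_1^2+\theta_2^2}} .
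$$

The effective waist $w$ is thus constant along the path. It is 110 μm for the $N=2$ design. For the $N=1$ disc it is 200 μm, compared with waists of 180–195 μm in Ref. [1]. That design gains 60% in axial depth without a tighter focus.

Since $w$ is constant, both trap frequencies are proportional to $|S|$. For $N=2$, put $t=(\xi-1)^2$ and use the product formula for the sine:

$$
1\le S=(1+t)\prod_{j\ge2}\Big(1-\frac t{j^2}\Big)\le(1+t)\,e^{-(\pi^2/6-1)t}<1.09 .
$$

The minimum Cs frequencies are 148 kHz axially and 324 Hz radially. Both vary by less than ±5% along the path. The variations in Ref. [1] are about ±10% and ±20%, respectively.

## III. CURVED TRANSPORT PATHS

A conveyor belt has to connect two chambers, but it need not follow a straight line. On a straight line, plane waves with different $\kappa$ dephase, which is the origin of Eq. (6). Small transverse excursions can compensate this dephasing. In this section the aperture is a full disc, so $N=d\theta_2^2/2\lambda$, and the second beam in each construction is again $\mathcal E^*$.

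### A. Helical path

Consider the path $r=R$, $\phi=\Omega x$. Along it, a Bessel mode $J_\ell(qr)e^{i\ell\phi}$ has the phase $e^{i(\ell\Omega-\kappa)x}$. Modes whose $\kappa$ differ by the corresponding multiples of $\Omega$ therefore stay in phase. Such superpositions are known as optical solenoid beams [17]. We use them to build a finite-power beam with $\eta>1$.

Take $A(u)$ from Sec. II B with $n+1$ foci, and let $\Delta=2\pi n/d$. For $\ell=0,\dots,4$ define

$$
\kappa_\ell=\frac{q_\ell^2}{2k}=\ell\Omega+\kappa_0^{\min}+u\Delta,\qquad G(u)=\sum_{\ell=0}^4J_\ell^2(q_\ell R),
$$

with an offset $\kappa_0^{\min}\ge0$. The beam is

$$
\mathcal E=\sqrt{I_h}\int_0^1\frac{A(u)}{G(u)}\sum_{\ell=0}^4J_\ell(q_\ell R)\,J_\ell(q_\ell r)\,e^{i\ell\phi-i\kappa_\ell x}\,du. \tag{12}
$$

On the helix the sum cancels the factor $1/G$, so $|\mathcal E|^2=I_h|S|^2\ge I_h$. Modes of different $\ell$ are orthogonal. Parseval's identity for the Hankel transform then gives

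$$
P=\frac{2\pi I_h}{k\Delta}\int_0^1\frac{|A|^2}{G}\,du .
$$

Consequently

$$
\eta\ge\frac n{n+1}\,\min_uG(u). \tag{13}
$$

Choose $k\Omega R^2=2$. Then $q_\ell R=2\sqrt{\ell+\chi}$, with $\chi=(\kappa_0^{\min}+u\Delta)/\Omega$. For $0\le\chi\le0.1$ we use $J_0(2\sqrt\chi)\ge1-\chi$ and the monotonicity of the other $J_\ell$ over the ranges involved:

$$
G\ge0.81+J_1^2(2.1)+J_2^2(2.8)+J_3^2(3.4)+J_4^2(4)>1.578 .
$$

Taking $n=4$, $\kappa_0^{\min}=0$ and 40 turns of the helix gives

$$
\eta>1.26. \tag{14}
$$

For Cs this is 377 μK. It is four times the depth in Ref. [1] and more than any beam can sustain on a straight path. The helix has $R=22$ μm and requires $N=164$, or $\theta_2=31$ mrad.

As $\chi\to0$, the first two terms above can be replaced by $1+J_1^2(2)$, giving $G>1.77$. Helices with more turns and more foci therefore reach $\eta>1.77$.

Gravity does not remove this gain in the limit of many turns. As in Eq. (10), the intensity on a cylinder $r=r_b$ is at most

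$$
\frac{I_h(n+1)}{\min G}\int_0^1\sum_\ell J_\ell^2(q_\ell r_b)\,du .
$$

This tends to zero as $\Omega\to\infty$ at fixed $n$, $r_b$ and small $\kappa_0^{\min}/\Omega>0$. Since $r_b$ can be chosen arbitrarily small, Eq. (13) then bounds the vertical depth too.

The price of the helix is speed. The 40-turn path has curvature $\Omega^2R\simeq10\ {\rm m^{-1}}$. The centripetal acceleration is about $g$ at the 1 m/s used in Ref. [10], but about $10^3g$ at the peak speed of Ref. [1]. The straight beams of Table I are the appropriate choice for fast transport.

### B. Arbitrary paths

Let $\eta_{\max}(N)$ be the supremum of $\eta$ over all pairs of beams within the aperture and all continuous paths $\boldsymbol\rho=\boldsymbol\gamma(x)$. *For every $N$ and every $s>0$,*

$$
\eta_{\max}(N)\le\frac{e^s}{\pi}\,{\rm arsinh}\frac{\pi N}{s}, \tag{15}
$$

*and, as $N\to\infty$,*

$$
0.048\,\ln N\le\eta_{\max}(N)\le\Big(\frac1\pi+o(1)\Big)\ln N. \tag{16}
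$$

Both statements are proved in the Appendix. The lower bound uses a smooth path made of nested helices. Within the paraxial model, no aperture-independent multiple of $U_*$ limits the lattice depth, but the gain is at most logarithmic. We have not determined the optimal coefficient of $\ln N$.

The closest earlier result is the failure of the $L^2_tL^\infty_x$ estimate for the planar Schrödinger equation. Montgomery-Smith proved this with Brownian paths and also recorded a deterministic argument of Carbery and Hofmann [15]. A logarithmic upper bound of the type of Eq. (15) is known in that setting [16], and related curves have been used for eigenfunction restriction [18]. Those results concern intensity integrated along a path. A conveyor belt needs high intensity at every point, which is what Eq. (16) provides.

## IV. TRANSPORT CHARACTERIZATION

### A. Transport speed

An acceleration $\ddot x$ tilts the lattice. Evaluating $-U\cos^2kx+m\ddot x\,x$ at adjacent stationary points gives the barrier

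$$
U_{\rm tilt}=U\Big(\sqrt{1-\beta^2}-\beta\arccos\beta\Big),\qquad \beta=\frac{m|\ddot x|}{kU}. \tag{17}
$$

This increases with $U$, so inserting the minimum depth and the maximum acceleration bounds the barrier over the whole ramp.

The minimum jerk ramp of duration $T$ has maximum acceleration $10d/(\sqrt3\,T^2)$. At 10 km/s², or $T=14.7$ ms, Ref. [1] reports a minimum axial barrier of 63 μK for Cs. The $N=2$ beams give at least 158 μK on the same ramp.

They still give more than 64 μK at 38 km/s², or $T=7.5$ ms. The same axial barrier is thus retained in about half the time. This ramp needs $\Delta f\simeq175$ MHz, beyond the 103 MHz available in Ref. [1].

### B. Transport lattice power

The $N=2$ beams match the Gaussian axial depth with 8.4 W per beam instead of 18 W. The axial gain therefore survives any beam-shaping efficiency above 47%. At full power, both Rb depths in Table I exceed the unlevitated Cs depths of the Gaussian design, which is useful for dual-species transport.

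These are statements about the trapping potential. We do not predict a transport efficiency, which also depends on loading, collisions and technical noise. In particular, the narrower beams at large $N$ will overlap less well with a large initial cloud.

## V. CONCLUSION

We have solved the max-min depth problem for a straight conveyor belt with static beams at every integer $N$. The Gaussian design of Ref. [1] is nearly optimal within its family, but that family reaches less than a third of the straight-line limit. Two beams with three foci each double the axial and vertical depths at the same power, within a 4 mrad aperture. They also exceed the best axial depth available from Gaussian-illuminated axicons.

Curved paths surpass the straight-line limit itself, and their optimum grows as the logarithm of the aperture. The natural next steps are to measure the loading and transport efficiency of the $N=1$ and $N=2$ beams, and to find the best curved path at a prescribed speed.

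## APPENDIX: PROOF OF THE LOGARITHMIC LAW

We measure $x$ in units of $d$ and $\boldsymbol\rho$ in units of $\sqrt{d/k}$. Then $\kappa=q^2/2\le2\pi N$. For a conjugate pair of beams, $\eta=\min_{0\le x\le1}|\mathcal E(\boldsymbol\gamma(x),x)|^2/\|a\|^2$. Both bounds use the Gaussian beam of Rayleigh range $\varepsilon$,

$$
K_\varepsilon(\boldsymbol\rho,\tau)=\int\frac{d^2q}{(2\pi)^2}\,e^{i\mathbf q\cdot\boldsymbol\rho-(\varepsilon+i\tau)q^2/2}=\frac{e^{-\rho^2/[2(\varepsilon+i\tau)]}}{2\pi(\varepsilon+i\tau)} , \tag{A1}
$$

which obeys $|K_\varepsilon|\le1/(2\pi\sqrt{\varepsilon^2+\tau^2})$.

**Upper bound.** Put $b=ae^{\varepsilon q^2/4}$, so that $\|b\|^2\le e^{2\pi N\varepsilon}\|a\|^2$. Let $M$ be the linear map from $b$ to the field on the path, regarded as an element of $L^2[0,1]$.

The operator $MM^\dagger$ has kernel $K_\varepsilon(\boldsymbol\gamma(x)-\boldsymbol\gamma(x'),x-x')$. The norm of a Hermitian kernel is at most its largest absolute row integral, so

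$$
\|M\|^2\le\int_{-1/2}^{1/2}\frac{d\tau}{2\pi\sqrt{\varepsilon^2+\tau^2}}=\frac1\pi\,{\rm arsinh}\frac1{2\varepsilon}.
$$

This bounds $\int_0^1I\,dx$ for each beam. We also have $\min\sqrt{I_1I_2}\le(\int I_1\,dx\int I_2\,dx)^{1/2}$. Setting $s=2\pi N\varepsilon$ gives Eq. (15), and $s=1/\ln N$ gives the upper bound in Eq. (16).

**Lower bound.** Let $\Lambda=121$ and $\mu=25/36$. Let $L$ be the largest integer with $L\Lambda^L\le N$, so that $L\sim\ln N/\ln\Lambda$, and set $\varepsilon=\Lambda^{-L}$. Identifying the transverse plane with $\mathbb C$, take the path

$$
\gamma(x)=\sum_{j=1}^L\sqrt{\mu\Lambda^{-j}}\;e^{i\Omega_jx},\qquad\Omega_j=(-\Lambda)^j . \tag{A2}
$$

It satisfies $|\gamma|\le1/12$ and $|\gamma'|^2\le1/\varepsilon$. Define

$$
\sigma(x,\tau)=\frac{|\gamma(x+\tau)-\gamma(x)|^2}{2|\tau|},\qquad W(x)=\int_{-\infty}^\infty\frac{\sigma}{2\pi|\tau|}\,d\tau .
$$

We need three estimates, all uniform in $x$ and $L$.

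(i) *The bound $\sigma\le1$.* With $t_j=\Lambda^j|\tau|$,

$$
|\gamma(x+\tau)-\gamma(x)|\le\sqrt{\mu|\tau|}\sum_{j\in\mathbb Z}\min\big(\sqrt{t_j},\,2/\sqrt{t_j}\big).
$$

Let $t\in(2/\Lambda,2]$ be the largest $t_j$ not exceeding 2. The sum equals $\frac{11}{10}\big[\sqrt t+2/(11\sqrt t)\big]$. This is convex in $\sqrt t$ and equals $6\sqrt2/5$ at both ends of the range. Hence $\sigma\le36\mu/25=1$.

(ii) *The size of $W$.* We use the integral

$$
\int_{-\infty}^\infty\frac{(e^{i\Omega\tau}-1)(e^{-i\Omega'\tau}-1)}{\tau^2}\,d\tau=\pi\big(|\Omega|+|\Omega'|-|\Omega-\Omega'|\big).
$$

It vanishes when $\Omega$ and $\Omega'$ have opposite signs, so

$$
W=\frac\mu2\sum_{j-l\ \rm even}\Lambda^{-|j-l|/2}\cos[(\Omega_j-\Omega_l)x].
$$

The off-diagonal terms in each row total at most $2/(\Lambda-1)=1/60$ in modulus. Therefore

$$
\frac{59}{60}\,\frac{\mu L}2\le W(x)\le\frac{61}{60}\,\frac{\mu L}2 . \tag{A3}
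$$

The region $|\tau|>1/L$ contributes only $O(\ln L)$ to $W$, because $\sigma\le1$ and $\gamma$ is bounded.

(iii) *Replacing $K_\varepsilon$ by $K_0$.* Between two points of the path separated by $\tau$, we have ${\rm Re}\,K_0=\sin\sigma/(2\pi|\tau|)$. By (i),

$$
\sin(1)\,\frac{\sigma}{2\pi|\tau|}\le{\rm Re}\,K_0\le\frac{\sigma}{2\pi|\tau|}. \tag{A4}
$$

Differentiating Eq. (A1) gives $|\partial_\varepsilon K_\varepsilon|\le(1+\sigma)/(2\pi\tau^2)$, so $|K_\varepsilon-K_0|\le\varepsilon/(\pi\tau^2)$. For $|\tau|<\varepsilon$ we use instead $|K_\varepsilon|\le1/(2\pi\varepsilon)$ and ${\rm Re}\,K_0\le\max|\gamma'|^2/4\pi\le1/(4\pi\varepsilon)$. Together these give

$$
\int|{\rm Re}\,K_\varepsilon-{\rm Re}\,K_0|\,d\tau=O(1).
$$

The same holds with $K_{2\varepsilon}$ in place of $K_\varepsilon$.

Now superpose Gaussian beams focused along the path:

$$
\mathcal E(\boldsymbol\rho,x)=\int_{-1/L}^{1+1/L}K_\varepsilon\big(\boldsymbol\rho-\boldsymbol\gamma(x'),\,x-x'\big)\,dx' .
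$$

For every $x\in[0,1]$, the integration covers all $|x-x'|\le1/L$. The three estimates then give

$$
{\rm Re}\,\mathcal E(\boldsymbol\gamma(x),x)\ge\sin(1)\,W(x)-O(\ln L).
$$

The power is the double integral of $K_{2\varepsilon}(\boldsymbol\gamma(x)-\boldsymbol\gamma(x'),x-x')$ over the same interval, and it is real. By (iii),

$$
\|a\|^2\le(1+2/L)\,[\max W+O(1)].
$$

Finally, we remove the plane waves with $q^2/2>2\pi N$. This lowers the power. It changes the field by at most

$$
(1+2/L)\,\frac{e^{-2\pi N\varepsilon}}{2\pi\varepsilon}=O(1),
$$

since $N\varepsilon\ge L$ and $e^{2\pi}>\Lambda$. Combining these bounds with Eq. (A3),

$$
\eta\ge[1-o(1)]\,\sin^2(1)\,\frac{(59/60)^2}{61/60}\,\frac{\mu}{2\ln\Lambda}\,\ln N .
$$

The coefficient of $\ln N$ is $0.0487\ldots$, which proves the lower bound in Eq. (16).
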